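# Edwards–Wilkinson Scaling and the Threshold of Slope Selection in a Conserved Surface Growth with Anti-Diffusive and Nonlinear Currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conserved growth equation $\partial_t h=\nu_2\nabla^2h-\nu_4\nabla^4h+\lambda\nabla\cdot(|\nabla h|^2\nabla h)+\eta$ is analyzed rigorously on a lattice by one exact renormalization group (RG) step. In every dimension, the growth from a flat substrate has the Edwards–Wilkinson (EW) exponents for a range of negative $\nu_2$. This disproves the conclusion of Jung, Kim and Kim that anti-diffusion always makes the growth unstable. For $d\ge2$ and weak coupling the threshold is located to leading order. EW scaling holds for $|\nu_2|<\nu_H$, where $\nu_H$ is an explicit noise-generated tension, and the effective tension is $\nu_H-|\nu_2|$. For $|\nu_2|>\nu_H$ the long waves select the slope $\sqrt{(|\nu_2|-\nu_H)/\lambda}$.

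PACS No.: 05.40.+j; 05.70.Ln; 68.35.Fx; 61.50.Cj.

---

Kinetic roughening is usually classified by the width $W$ of a surface grown from a flat substrate of size $L$. The width is expected to follow the scaling form [1]

$$W\sim t^{\beta}\quad(t\ll L^z),\qquad W\sim L^{\alpha}\quad(t\gg L^z).\tag{1}$$

In models of molecular beam epitaxy the deposited particles relax through a conserved current [2]. A much studied equation of this kind is

$$\frac{\partial h}{\partial t}=\nu_2\nabla^2h-\nu_4\nabla^4h+\lambda\nabla\cdot(|\nabla h|^2\nabla h)+\eta,\qquad\lambda>0,\tag{2}$$

where $\eta$ is white noise of strength $2D$.

For $\nu_2>0$ one expects the EW class [3], with $z=2$ and $\alpha=(2-d)/2$. For $\nu_2=0$ the nonlinear term was argued to generate a positive tension [4]. The case $\nu_2<0$ has been disputed. From simulations, J. M. Kim [5] argued that the $\lambda$ term restores EW behavior. Jung, Kim and Kim [6] computed the one-loop RG flow of $g=\lambda D/\nu_2^2$ at $\nu_4=0$. They concluded that the less relevant $\lambda$ term cannot change the sign of $\nu_2$, and that the growth is unstable and selects the slope $\sqrt{|\nu_2|/\lambda}$.

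The mathematical literature treats Eq. (2) as the Langevin dynamics of a gradient interface. Uniformly convex potentials are well understood [7], and fluctuation bounds are known for degenerate convex potentials such as the pure quartic [8]. For non-convex potentials, Gaussian-type behavior of the stationary state is known in three settings:

- small perturbations of a uniformly convex potential with bounded second derivative [9];
- low temperature near a nondegenerate minimum [10];
- potentials that increase with the modulus of the slope [11,12].

The quartic potential with $\nu_2<0$ belongs to none of these classes. Stabilization by noise has been proved for related equations when the ultraviolet cutoff is removed in a fixed volume [13], which does not determine the exponents in Eq. (1). Our purpose is to determine these exponents for $\nu_2<0$ at fixed cutoff, and to find where the EW regime ends.

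We use real heights on the torus $(\mathbb Z/L\mathbb Z)^d$ with $n=L^d$ sites. The mean height decouples, so all fields lie in the space $X$ of mean-zero functions. Let $\omega$ be minus the lattice Laplacian, with eigenvalues $\omega_k=\sum_i2(1-\cos k_i)$. Sums over $k$ omit $k=0$.

To keep the full lattice symmetry, slopes are attached to corners $z=(x,\sigma)$ with $\sigma\in\{\pm1\}^d$:

$$\nabla h(z)=\big(h(x+\sigma_ie_i)-h(x)\big)_{i=1}^d,\qquad\sum_z\equiv2^{-d}\sum_{x,\sigma}.$$

Thus $\|\nabla h\|^2=\sum_z|\nabla h(z)|^2=\langle h,\omega h\rangle$. The lattice form of Eq. (2) is

$$dh=-\partial\mathcal H\,dt+\sqrt{2D}\,dB,\qquad\mathcal H=\frac{\nu_4}2\|\omega h\|^2+\frac{\nu_2}2\|\nabla h\|^2+\frac\lambda4\sum_za(z)|\nabla h(z)|^2,\tag{3}$$

where $\partial$ is the gradient on $X$ and $B$ is Brownian motion on $X$.

For $\nu_4>0$ we take the *local* vertex $a(z)=|\nabla h(z)|^2$. For $\nu_4=0$ we take the *point-split* vertex $a(z)=\sum_{z'}K(x-x')|\nabla h(z')|^2$, where $K=(1+\omega)^{-1}$ smears over a few lattice spacings. This kernel is positive, positive definite and of unit sum. Its values at neighboring sites differ by a factor of at most $1+2d$.

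Let $W^2(L,t)=E\|h_t\|^2/n$ with $h_0=0$. Let $\mu\propto e^{-\mathcal H/D}$ be the stationary state, and let $S(k)=E_\mu|\hat h_k|^2$ with the unitary Fourier transform. We write $\mathcal E(\pi|\mu)$ for the relative entropy and $I(\pi)=\int\|\partial\ln(d\pi/d\mu)\|^2d\pi$ for the Fisher information.

We say that the growth has *EW scaling* if, for all sufficiently large $L$ and $t$ and with constants independent of $L$, $t$ and $k$,

$$W^2(L,t)\asymp\begin{cases}\min(t^{1/2},L),&d=1,\\ \ln\min(t,L^2),&d=2,\\ 1,&d\ge3,\end{cases}\tag{4}$$

$$S(k)\asymp1/\omega_k,\qquad\mathcal E(\pi|\mu)\le CL^2I(\pi)\quad\text{for all }\pi.\tag{5}$$

Here $\asymp$ denotes upper and lower bounds. Eq. (5) implies that the spectral gap is of order $L^{-2}$, so $z=2$ in every dimension. Our results are as follows.

**(I)** *For every $d\ge1$ there is $c_d>0$ such that, for $\nu_4>0$, EW scaling holds whenever $\nu_2\ge-c_d\min(\nu_4,\lambda D/\nu_4)$.*

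**(II)** *For every $d\ge1$ there is $g_d<\infty$ such that, for $\nu_4=0$ and the point-split vertex, EW scaling holds whenever $\nu_2\ge0$ or $g\ge g_d$.*

**(III)** *Let $d\ge2$ and $\nu_4>0$. Put $\epsilon=\lambda D/\nu_4^2$, $\Lambda=\ln(1/\epsilon)$ and*

$$\nu_H=\frac{d+2}{d}\,\frac{\lambda D}{\nu_4}\,m,\qquad m=\begin{cases}\Lambda/4\pi,&d=2,\\ \int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d\,\omega_k},&d\ge3.\end{cases}\tag{6}$$

*Let $\nu_2=-\rho\nu_H$ with $\rho\ge0$ fixed, and let $\epsilon\to0$ with $L\ge L_0(\epsilon)$. If $\rho<1$, then EW scaling holds for every sufficiently small $\epsilon$, and uniformly in $k$ and $L$,*

$$S(k)=\frac{(1+o(1))\,D}{\nu_4\omega_k^2+(\nu_H-|\nu_2|)\,\omega_k}.\tag{7}$$

*For every $\rho\ge0$, the part $h_<$ of $h$ made of the modes with $\omega_k<\omega_0\equiv\sqrt\Lambda\,\nu_H/\nu_4$ satisfies*

$$E_\mu\left|\,|\nabla h_<(z)|^2-\frac{(|\nu_2|-\nu_H)_+}{\lambda}\right|=o(\nu_H/\lambda).\tag{8}$$

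We begin by fixing units and collecting some tools. After rescaling $h$ and $t$ we have $D=1$ and the Hamiltonian

$$H=\tfrac12\langle h,A_0h\rangle+\frac\epsilon4\sum_za|p|^2,\qquad p=\nabla h,\qquad A_0=\kappa\omega^2+r\omega.$$

For the local vertex, $\kappa=1$, $r=\nu_2/\nu_4$ and $\epsilon=\lambda D/\nu_4^2$. For the split vertex, $\kappa=0$, $r=\nu_2/\sqrt{\lambda D}$ and $\epsilon=1$. We put $b=(d+2)/d$ and $r_H=b\epsilon m$. The constants $c,C$ never depend on $L$ or $t$. Up to Eq. (21) they depend only on $d$ and $\rho$.

Set $Q=|p|^2+2pp^T$ for the local vertex and $Q=a$ for the split vertex, so that $Q\ge a$ in both cases. The Hessian of $H$ obeys

$$\epsilon\sum_z\nabla\xi\cdot Q\nabla\xi\le\langle\xi,(H''-A_0)\xi\rangle\le3\epsilon\sum_za|\nabla\xi|^2.\tag{9}$$

For the local vertex the left inequality is an equality. For the split vertex the middle expression is $\sum_za|\nabla\xi|^2+2\langle J,KJ\rangle$, with $J(x)=2^{-d}\sum_\sigma p\cdot\nabla\xi$. Positive definiteness and the Schwarz inequality then give Eq. (9).

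For a measure proportional to $e^{-U}$ we use two variance inequalities:

$$\operatorname{Var}\phi\le E\langle\partial\phi,(U'')^{-1}\partial\phi\rangle\qquad(U''>0),\tag{10}$$

$$\operatorname{Var}\langle f,h\rangle\ge2\langle f,v\rangle-\langle v,E[U'']v\rangle\qquad(f,v\in X).\tag{11}$$

The first is the Brascamp–Lieb inequality [14]. The second is the Cramér–Rao bound and needs no convexity. It follows from the identities $\operatorname{Cov}(\langle f,h\rangle,\partial_vU)=\langle f,v\rangle$ and $\operatorname{Var}\partial_vU=E\langle v,U''v\rangle$.

We now perform the RG step. For a mass $M>0$ and $y\in X$ define

$$e^{-\bar H(y)}=\int_Xe^{-H(h)-\frac M2\|h-y\|^2}dh.\tag{12}$$

Let $\mu^y$ be the normalized integrand and $E^y$ its expectation. The measure $\bar\mu\propto e^{-\bar H}$ is $\mu$ convolved with a Gaussian of variance $1/M$. The idea of gaining convexity by one Gaussian integration is that of Cotar, Deuschel and Müller [9]; see also Ref. [15]. They bound the non-convex part as a small error. Here we must extract the positive contribution of the unbounded quartic term, uniformly in $y$.

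For a given $0<\delta<1$ we shall choose $M$ so that

$$A_0+\frac M4\ge0,\qquad A_0+M\ge\frac{36\epsilon s}{\delta}\,\omega,\qquad s\equiv\frac1n\sum_k\frac{\omega_k}{A_0(k)+M}.\tag{13}$$

Then $\mu^y$ is strictly log-concave. Since $\bar H''=M-M^2\operatorname{Cov}^y(h)$, Eq. (10) gives

$$\langle\Phi,\bar H''\Phi\rangle\ge E^y\big[\langle\xi,H''\xi\rangle+M\|\xi-\Phi\|^2\big],\qquad\xi=M(H''+M)^{-1}\Phi.\tag{14}$$

Write $\xi=\bar\xi+\xi'$ with $\bar\xi=E^y\xi$. The terms of Eq. (14) with constant coefficients split into a mean part and the fluctuation part $E^y\langle\xi',(A_0+M)\xi'\rangle$.

For the quartic term we use Eq. (10) again. As $H''\ge A_0$, a vector-valued function $\phi$ of one slope $p(z)$ has variance at most $sE^y\|\phi'\|_{\rm op}^2$. For the local vertex, the map $p\mapsto Qe$ has derivative of norm at most $6|p||e|$. Hence

$$\operatorname{Var}^y(Qe)\le36s\;e\cdot E^y[Q]e.$$

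The same holds for the split vertex, because $a$ is an average of squared slopes and so $\operatorname{Var}^ya\le4sE^ya$. Taking $e=\nabla\bar\xi(z)$ and using $Q\ge0$, we get at each corner

$$\begin{aligned}E^y[\nabla\xi\cdot Q\nabla\xi]&\ge e\cdot E^y[Q]e+2E^y[\nabla\xi'\cdot(Q-E^yQ)e]\\&\ge(1-\delta)\,e\cdot E^y[Q]e-\frac{36s}\delta E^y|\nabla\xi'|^2.\end{aligned}$$

By Eq. (13), the fluctuation part absorbs the last term.

Define the mean stiffness $\mathcal Q(\xi)=\epsilon\sum_z\nabla\xi\cdot E^y[Q]\nabla\xi$. Suppose that, for all $y$ and all nonrandom $\xi$,

$$\langle\xi,A_0\xi\rangle+(1-\delta)\mathcal Q(\xi)\ge\langle\xi,A\xi\rangle,\tag{15}$$

where $A$ is a Fourier multiplier bounded below by a positive multiple of $\omega$. Minimizing over $\bar\xi$ in Eq. (14) then gives

$$\bar H''\ge(A^{-1}+M^{-1})^{-1}\ge c_1\omega,\tag{16}$$

with $c_1>0$ independent of $L$. For $r>0$, Eq. (16) with $M=1$ and $A=A_0$ follows directly from Eq. (14). So let $r\le0$.

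To prove Eq. (15) we show that every region is either stiff already or fluctuates enough to become stiff. Put $\theta(z)=\epsilon E^ya(z)$. Divide the torus into boxes $B$ with sides between $\ell$ and $2\ell$, taking single sites when $\ell=1$. Let $B^+$ be $B$ enlarged by $2\ell$ in all directions, and let $\theta_B=\sum_{z\in B^+}\theta(z)$.

For $d\ge2$, or for $\ell=1$, effective resistances in a box of this size are at most $C\ln(2\ell)$ [16]. This means that $|\phi(x)-\phi(x')|^2$ is at most $C\ln(2\ell)$ times the Dirichlet sum of $\phi$ over the box. Applying this to the first differences of $\xi$ gives

$$|\nabla\xi(z)|^2\le2|\nabla\xi(z')|^2+C\ln(2\ell)\,\mathcal D_B\qquad(z,z'\in B^+).$$

Here $\mathcal D_B$ is the sum of squared second differences of $\xi$ within distance one of $B^+$. By bounded overlap, $\sum_B\mathcal D_B\le C\|\omega\xi\|^2$.

Average over $z'$ with weights $\theta(z')/\theta_B$ and sum over $z\in B$. If $\mathcal S$ is the union of the boxes with $\theta_B\ge\theta_*$, we obtain

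$$\sum_{z\in\mathcal S}|\nabla\xi|^2\le C\ell^d\big[\theta_*^{-1}\mathcal Q(\xi)+\ln(2\ell)\|\omega\xi\|^2\big].\tag{17}$$

For (I) and (II), take $-1\le r\le0$, $\ell=1$, $\delta=1/2$ and $M=32d\max(1,\sqrt\epsilon)$. Then $A_0+M\ge3M/4$ and $s\le8d/(3M)$, so Eq. (13) holds.

Apply Eq. (11) to $\mu^y$, with $\langle f,h\rangle=p_1(z)$ and $v$ the optimal multiple of $f$. By Eq. (9), $E^y|p(z)|^2\ge c/(M+\theta_B)$ for $z\in B$. For both vertices $\theta_B\ge c\epsilon E^y|p(z)|^2$. Thus $\theta_B(M+\theta_B)\ge c\epsilon$, and therefore

$$\theta_B\ge c\min(1,\epsilon)\qquad\text{for every box and every }y.\tag{18}$$

For the local vertex, Eq. (17) now gives $\|\omega\xi\|^2+\frac12\mathcal Q(\xi)\ge c\min(1,\epsilon)\|\nabla\xi\|^2$. This proves Eq. (15) in the range of (I).

For the split vertex, the slow variation of $K$ gives $\theta(z)\ge c\theta_B\ge c$. Hence $\mathcal Q(\xi)\ge c\|\nabla\xi\|^2$, which proves Eq. (15) when $|r|=g^{-1/2}$ is small.

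For (III) we need the exact constant. Let $r=-\rho r_H$ with $\rho<1$, and choose

$$M=\epsilon^2\Lambda^6,\qquad\delta=\Lambda^{-1},\qquad\ell=\lceil(\epsilon\Lambda^6)^{-1/d}\rceil,\qquad\theta_*=\Lambda^{-3}.$$

Since $|r|\le C\epsilon\Lambda\ll\sqrt M$, we have $A_0+M/4\ge0$ and $A_0+M\ge\frac12(\omega^2+M)\ge\sqrt M\,\omega$. For $L\ge L_0(\epsilon)$ this gives $s\le C\Lambda$, so Eq. (13) holds. We also have $M\ell^4\le C\Lambda^{-6}$. On the stiff boxes, Eq. (17) becomes

$$r_H\sum_{z\in\mathcal S}|\nabla\xi|^2\le C\Lambda^{-2}\big[\mathcal Q(\xi)+\|\omega\xi\|^2\big].\tag{19}$$

On the other boxes we use Eq. (11) with a test function of finite range. We build it from a polynomial in $\omega$, as in Ref. [17]. Write $\omega=4d\sin^2(\vartheta/2)$ and put

$$F=\left(\frac{\sin(\ell\vartheta/2)}{\ell\sin(\vartheta/2)}\right)^2,\qquad P=\left(\frac{1-F}{\omega}\right)^2.$$

The Fejér kernel $F$ is a polynomial in $\omega$ of degree $\ell-1$. It satisfies $0\le F\le\min(1,4d/(\ell^2\omega))$ and $1-F\le\ell^2\omega$. Thus $P$ is a polynomial of degree $2\ell-4$, with $P\le\ell^4$ and $\omega^2P\le1$. Moreover

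$$m_\ell\equiv\frac1n\sum_k\omega_kP(\omega_k)=(1+o(1))\,m.$$

For $d\ge3$ this is dominated convergence. For $d=2$ the sum equals $(2\pi)^{-1}\ln\ell+O(1)$.

Let $z\in B$ with $\theta_B<\theta_*$. For a unit vector $e$, define $f$ by $\langle f,h\rangle=e\cdot p(z)$, and set $v=P(\omega)f$. Then $\langle f,v\rangle=e\cdot\Gamma e$, where $\Gamma\ge0$ has diagonal entries $m_\ell/d$. Its off-diagonal entries all equal a number $\gamma$ that does not depend on $z$.

The field $\nabla v$ is supported in $B^+$, and $|\nabla v|\le m_\ell$ by the Schwarz inequality. Using $r\le0$, Eqs. (9) and (11) give

$$\begin{aligned}E^y(e\cdot p)^2&\ge\langle f,[2P-(\omega^2+M)P^2]f\rangle-3\theta_Bm_\ell^2\\&\ge(1-C\Lambda^{-6})\,e\cdot\Gamma e-C\Lambda^{-1}.\end{aligned}$$

Consequently $E^yQ\ge(1-C\Lambda^{-6})(m_\ell+2\Gamma)-C\Lambda^{-1}$. Averaging over the corners at one site gives

$$2^{-d}\sum_\sigma\nabla\xi\cdot(m_\ell+2\Gamma)\nabla\xi=b\,m_\ell\,2^{-d}\sum_\sigma|\nabla\xi|^2+\frac\gamma2\sum_{i\ne j}(\Delta_i\xi)(\Delta_j\xi),\tag{20}$$

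where $\Delta_i$ is the second difference in direction $i$ and $|\gamma|\le m_\ell$. It follows that

$$\mathcal Q(\xi)\ge(1-o(1))\,r_H\sum_{z\notin\mathcal S}|\nabla\xi|^2-C\epsilon\Lambda\|\omega\xi\|^2.$$

Adding Eq. (19) proves Eq. (15) with

$$A=(1-o(1))\big[\omega^2+(1-\rho)r_H\,\omega\big].\tag{21}$$

The stationary structure factor now follows. Apply Eq. (10) to $\bar\mu$, use Eq. (16), and subtract the added variance $1/M$. This gives $S(k)\le1/A(k)$.

For a lower bound consider $\mu_u=Z_u^{-1}e^{-H-u\|h\|^2/2}$ with $u\ge0$, and put $q=E_{\mu_u}|p|^2$. Integration by parts gives $E_{\mu_u}\langle h,\partial H+uh\rangle=n-1$. Since $\sum_za|p|^2\ge\|\nabla h\|^4/n$, this implies $\epsilon q^2\le|r|q+1$. So $q$ is bounded uniformly in $u$ and $L$. Eqs. (9) and (11) then give

$$E_{\mu_u}|\hat h_k|^2\ge\frac1{u+C_2\omega_k}.\tag{22}$$

Taking $u=0$ completes the first part of Eq. (5).

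In case (III) with $\rho<1$, the upper bound on $S$ gives $q=n^{-1}\sum_k\omega_kS(k)\le(1+o(1))m$. By symmetry, $E_\mu[pp^T]$ has the same form as $\Gamma$, with trace $q$. Eq. (20) therefore gives

$$E_\mu H''\le(1+C\epsilon q)\,\omega^2+(r+b\epsilon q)\,\omega.$$

With Eq. (11), this matches Eq. (21) and proves Eq. (7).

We next turn to the growth from a flat substrate, which starts far from the stationary state. We show that Eq. (16), together with $A_0+M/4\ge0$, is enough to control it. Bounding a coarse-graining error by the Fisher information is the strategy of Refs. [18,19]. The version below needs no upper bound on $H''$.

Let $\mathrm d$ be the quadratic Wasserstein distance. We use three standard facts for laws with densities and finite second moments (Ref. [20], Chaps. 8, 10 and 11). In them, $T$ denotes the optimal map from the first law to the second.

(a) If $\int\|\partial\ln\pi\|^2d\pi<\infty$, then
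$$\int\pi'\ln\pi'\ge\int\pi\ln\pi+\int\langle\partial\ln\pi,T-\mathrm{id}\rangle d\pi.$$

(b) If $\partial_t\pi_t=\operatorname{div}(\pi_tG_t)$ and $\int\|G_t\|^2d\pi_t$ is locally integrable in $t$, then for almost every $t$,
$$\tfrac12\tfrac d{dt}\mathrm d^2(\pi_t,\pi')=\int\langle G_t,T_t-\mathrm{id}\rangle d\pi_t.$$

(c) If $H''\ge-M/4$, the law $\pi_t$ of $h_t$ has finite entropy and Fisher information for $t>0$. It satisfies the equation in (b) with $G_t=\partial\ln(d\pi_t/d\mu)$, and $\frac d{dt}\mathcal E(\pi_t|\mu)=-I(\pi_t)$. Moreover
$$\tfrac12\tfrac d{dt}\mathrm d^2(\pi_t,\pi')\le\tfrac M8\mathrm d^2(\pi_t,\pi')+\mathcal E(\pi'|\mu)-\mathcal E(\pi_t|\mu).$$

Let $h$ have a law $\pi=\varphi\mu$ with finite second moment, entropy and Fisher information. Let $y$ be $h$ plus an independent Gaussian of variance $1/M$. Denote the law of $y$ by $\bar\pi$, and the conditional law of $h$ by $\pi^y\propto\varphi\mu^y$. Put

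$$G(y)=\int\partial\ln\varphi\,d\pi^y,\qquad I_y=\int\|\partial\ln\varphi\|^2d\pi^y,\qquad\mathcal E_y=\mathcal E(\pi^y|\mu^y).$$

We shall use the identities

$$\partial\ln\bar\pi=M\int(h-y)\,d\pi^y,\qquad\int I_y\,d\bar\pi=I(\pi),\qquad\mathcal E(\pi|\mu)=\mathcal E(\bar\pi|\bar\mu)+\int\mathcal E_y\,d\bar\pi.$$

For any law $\chi$ on $X$,

$$\int\Big[\ln\chi+H+\frac M2\|h-y\|^2\Big]d\chi=\bar H(y)+\mathcal E(\chi|\mu^y).$$

Fix $\Phi\in X$ and compare this identity at $(\pi^y,y)$ and at $(\mu^{y+\Phi},y+\Phi)$. Write the optimal map from $\pi^y$ to $\mu^{y+\Phi}$ as $h\mapsto h+\Psi$, and put $\zeta=\Psi-\Phi$. We apply (a) to the entropy and use $H''\ge A_0$ for the energy. Since $\partial\ln\pi^y+\partial H+M(h-y)=\partial\ln\varphi$, the result is

$$\begin{aligned}\bar H(y+\Phi)\ge{}&\bar H(y)+\mathcal E_y+\langle G-\partial\ln\bar\pi,\Phi\rangle\\&+\int\Big[\langle\partial\ln\varphi,\zeta\rangle+\frac M2\|\zeta\|^2+\frac12\langle\Psi,A_0\Psi\rangle\Big]d\pi^y.\end{aligned}$$

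The first term in the integrand is at least $-\|\partial\ln\varphi\|^2/M-M\|\zeta\|^2/4$. Because $A_0+M/4\ge0$, what remains satisfies

$$\frac M4\|\zeta\|^2+\frac12\langle\Psi,A_0\Psi\rangle\ge-\frac2M\|A_0\Phi\|^2+\frac12\langle\Phi,A_0\Phi\rangle\ge-C_1\|\nabla\Phi\|^2.$$

Therefore

$$\langle G-\partial\ln\bar\pi,\Phi\rangle\le\bar H(y+\Phi)-\bar H(y)-\mathcal E_y+\frac{I_y}M+C_1\|\nabla\Phi\|^2.\tag{23}$$

The last term of Eq. (23) reflects the microscopic anti-diffusion, and the convexity of $\bar H$ removes it. Replace $\Phi$ by $\tau\Phi$, with $\tau=\min(1/2,c_1/(8C_1))$. By Eq. (16),

$$\bar H(y+\tau\Phi)-\bar H(y)\le\tau[\bar H(y+\Phi)-\bar H(y)]-\frac{c_1}2\tau(1-\tau)\|\nabla\Phi\|^2.$$

After division by $\tau$, Eq. (23) becomes

$$\langle G-\partial\ln\bar\pi,\Phi\rangle\le\bar H(y+\Phi)-\bar H(y)-\mathcal E_y+\frac{I_y}{M\tau}-\frac{c_1}8\|\nabla\Phi\|^2.$$

Now let $y\mapsto y+\Phi(y)$ be the optimal map from $\bar\pi$ to a law $\pi'$. Integrating over $\bar\pi$ and using (a) once more, we find

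$$\int\langle G,\Phi\rangle d\bar\pi+\frac{c_1}8\int\|\nabla\Phi\|^2d\bar\pi+\mathcal E(\pi|\mu)\le\mathcal E(\pi'|\bar\mu)+CI(\pi).\tag{24}$$

Taking $\pi'=\bar\mu$ proves the second part of Eq. (5), since $\int\|G\|^2d\bar\pi\le I(\pi)$ and $\|\nabla\Phi\|^2\ge16L^{-2}\|\Phi\|^2$.

To obtain the width, introduce

$$w^2(L,t)=\frac tn\sum_k\ln\Big(1+\frac1{t\omega_k}\Big).$$

Splitting this sum at $t\omega_k=1$ shows that, for $t\ge2$, it is comparable to the right side of Eq. (4).

We first pass the initial layer. The standard Gaussian law on $X$ has entropy at most $Cn$ relative to $\mu$, because $H\ge\frac12\|\nabla h\|^2-Cn$ and $\sum_k\ln(1/\omega_k)\le Cn$. Use it as $\pi'$ in (c). Gronwall's inequality and the monotonicity of the entropy give $E\|h_1\|^2+\mathcal E(\pi_1|\mu)\le Cn$.

For later times, convolving the Fokker–Planck equation with the Gaussian gives $\partial_t\bar\pi_t=\operatorname{div}(\bar\pi_tG_t)$. We combine (b) with Eq. (24) and integrate from $1$ to $t$. Using $\int_1^tI\le\mathcal E(\pi_1|\mu)$, we get

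$$\tfrac12\mathrm d^2(\bar\pi_t,\pi')+(t-1)\mathcal E(\pi_t|\mu)\le\tfrac12\mathrm d^2(\bar\pi_1,\pi')+t\,\mathcal E(\pi'|\bar\mu)+Cn.\tag{25}$$

Choose $\pi'=\bar Z_u^{-1}e^{-\bar H-u\|y\|^2/2}$ with $u=1/t$. This law is even, so Eqs. (10) and (16) give $E_{\pi'}\|y\|^2\le\sum_k(u+c_1\omega_k)^{-1}$. Integrating this bound in $u$ gives

$$\mathcal E(\pi'|\bar\mu)\le\ln\frac{\bar Z_0}{\bar Z_u}\le\frac12\sum_k\ln\Big(1+\frac u{c_1\omega_k}\Big).$$

Thus $E_{\pi'}\|y\|^2$ and $t\,\mathcal E(\pi'|\bar\mu)$ are both at most $Cnw^2$. Since $nW^2\le E_{\bar\pi_t}\|y\|^2$, Eq. (25) yields

$$W^2(L,t)\le Cw^2(L,t),\qquad\mathcal E(\pi_t|\mu)\le\frac{Cn}t\,w^2(L,t)\qquad(t\ge2).\tag{26}$$

The entropy bound also supplies the lower bound on the width. The entropy inequality and Eq. (22) give

$$\frac u2nW^2+\mathcal E(\pi_t|\mu)\ge\ln\frac{Z_0}{Z_u}\ge\frac12\sum_k\ln\Big(1+\frac u{C_2\omega_k}\Big).$$

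With $u=C_2N/t$ and Eq. (26), this becomes

$$C_2W^2(L,t)\ge w^2(L,t/N)-\frac CN\,w^2(L,t).$$

For $t\ge2N$ we have $w^2(L,t/N)\ge cN^{-1/2}w^2(L,t)$. A sufficiently large fixed $N$ therefore gives $W^2\ge cw^2$. This proves Eq. (4), and with it (I), (II) and the first part of (III).

It remains to prove the slope selection, Eq. (8), for which we use an equilibrium argument. Let $\gamma_1$ be the Gaussian law with inverse covariance $A_1=\omega^2+(\epsilon/\Lambda)\omega$. The Hamiltonian can be written as

$$H=\tfrac12\langle h,A_1h\rangle+\epsilon m^2\sum_zV_\epsilon(p/\sqrt m),\qquad V_\epsilon(p)=\tfrac14|p|^4-\tfrac12\Big(\rho b+\frac1{m\Lambda}\Big)|p|^2.$$

By the Gibbs variational principle, $\mu$ minimizes

$$\mathcal F(\pi)=\frac{\mathcal E(\pi|\gamma_1)}{n\epsilon m^2}+\frac1nE_\pi\sum_zV_\epsilon(p/\sqrt m).\tag{27}$$

It suffices to argue along subsequences $\epsilon\to0$. Under $\gamma_1$, we may assume that the covariance of $p/\sqrt m$ converges to a matrix $\Gamma_*$. This matrix does not depend on the corner and has diagonal entries $1/d$. The modes below $\omega_0$ contribute $o(1)$ to it.

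Let $\zeta$ be Gaussian with covariance $\Gamma_*$, and let $\sigma$ be independent uniform signs. For $u\in\mathbb R^d$ write $\sigma u=(\sigma_iu_i)_i$. With $V=\lim V_\epsilon$, Wick's rule gives

$$EV(\sigma u+\zeta)=\tfrac14\big(|u|^2-b(\rho-1)\big)^2+V_0,\tag{28}$$

where $V_0$ does not depend on $u$. The minimum $V_*$ of this expression is attained exactly when $|u|^2=U\equiv b(\rho-1)_+$.

As a trial law, shift $\gamma_1$ by the zigzag profile $\sqrt{mU}\operatorname{dist}(x_1,0)$, minus its mean. The entropy cost is at most $Cn(m/L+\epsilon m/\Lambda)=o(n\epsilon m^2)$. Hence $\limsup\mathcal F(\mu)\le V_*$. Since $V_\epsilon\ge|p|^4/8-C$, it follows that

$$\mathcal E(\mu|\gamma_1)\le Cn\epsilon m^2,\qquad E_\mu|p|^4\le Cm^2.\tag{29}$$

Talagrand's inequality [21] states that any law can be coupled to a Gaussian so that the mean squared difference, in the norm of the inverse covariance, is at most twice the relative entropy. Apply it to $h_>=h-h_<$, conditionally on $h_<$. This produces a field $Y$, independent of $h_<$ and distributed as the high modes of $\gamma_1$, such that

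$$\frac1nE\|\nabla(h_>-Y)\|^2\le\frac{2\,\mathcal E(\mu|\gamma_1)}{n\omega_0}\le\frac{Cm}{\sqrt\Lambda}.\tag{30}$$

Now choose a corner uniformly at random. Since $\|\omega h_<\|^2\le\omega_0\|\nabla h_<\|^2$, the forward and backward slopes of $h_<$ agree up to $o(\sqrt m)$ in mean square. Along a further subsequence, Eqs. (29) and (30) therefore give the joint convergence in law

$$\nabla h_</\sqrt m\to\sigma u,\qquad p/\sqrt m\to\sigma u+\zeta,$$

where $u$, $\sigma$ and $\zeta$ are independent.

Fatou's lemma in Eq. (27) gives $EV(\sigma u+\zeta)\le V_*$. By Eq. (28), this forces $|u|^2=U$ almost surely. Eqs. (29) and (30) also make $|\nabla h_<|^2/m$ uniformly integrable, so it converges to $U$ in mean. In the original units this is Eq. (8), and the proof of (III) is complete.

Eq. (8) shows that the threshold in Eq. (7) is sharp. For $\rho>1$, the modes below $\omega_0$ carry a mean squared slope of order $m$, although they are only a fraction $O(\omega_0^{d/2})$ of all modes. At least one of them must therefore have an effective tension $1/(\omega_kS(k))\le C\omega_0^{d/2}/m=o(r_H)$.

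Finally, we discuss why the calculation of Ref. [6] missed the stable regime. Its one-loop correction to $\nu_2$ can be written as $\frac{d+2}d\lambda\,E|\nabla h|^2$, with the same combinatorial factor as in Eq. (6). The slope variance was evaluated there with the propagator $D/(\nu_2k^2)$. For $\nu_2<0$ this is negative, because the linear equation has no stationary state. In the nonlinear equation the variance is positive, and Eq. (18) bounds the resulting stiffness from below.

As Ref. [6] notes, its recursion relations require $g\ll1$, whereas the threshold in (III) lies at $g\asymp1/(\epsilon m^2)\gg1$. The mean-field slope of Ref. [6] agrees with Eq. (8) when $|\nu_2|\gg\nu_H$. For $|\nu_2|<\nu_H$, the mechanism proposed in Ref. [5] operates with real-valued heights, so it is not merely an effect of integer heights.

Several questions are not settled here. We have proved two-sided bounds that fix the EW exponents, but not convergence of the height field to the Gaussian EW process. At $\nu_4=0$ the proof uses the point-split vertex, and it does not cover a strictly local vertex, the sharp momentum cutoff of Ref. [6], or the discrete rule of Ref. [5]. Beyond the threshold, Eq. (8) fixes the modulus of the long-wavelength slope as $\epsilon\to0$. Whether its direction has long-range order at fixed $\epsilon$ remains open.

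---

[1] F. Family and T. Vicsek, J. Phys. A **18**, L75 (1985).

[2] D. E. Wolf and J. Villain, Europhys. Lett. **13**, 389 (1990); Z.-W. Lai and S. Das Sarma, Phys. Rev. Lett. **66**, 2348 (1991).

[3] S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. London A **381**, 17 (1982).

[4] S. Das Sarma and R. Kotlyar, Phys. Rev. E **50**, R4275 (1994); J. M. Kim and S. Das Sarma, Phys. Rev. E **51**, 1889 (1995).

[5] J. M. Kim, Phys. Rev. E **52**, 6267 (1995).

[6] Y. Jung, I.-m. Kim and Y. Kim, *Dynamical Renormalization Group Study of a Conserved Surface Growth with Anti-Diffusive and Nonlinear Currents*, arXiv preprint (September 1996).

[7] T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997); G. Giacomin, S. Olla and H. Spohn, Ann. Probab. **29**, 1138 (2001).

[8] P. Dario, arXiv:2302.00547.

[9] C. Cotar, J.-D. Deuschel and S. Müller, Commun. Math. Phys. **286**, 359 (2009); C. Cotar and J.-D. Deuschel, Ann. Inst. H. Poincaré Probab. Statist. **48**, 819 (2012).

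[10] S. Adams, S. Buchholz, R. Kotecký and S. Müller, arXiv:1910.13564; S. Hilger, arXiv:2005.12973.

[11] M. Sellke, *Localization of Random Surfaces with Monotone Potentials and an FKG-Gaussian Correlation Inequality*, arXiv preprint (2024).

[12] S. Buchholz, C. Cotar and F. Schweiger, arXiv:2608.14526.

[13] M. Hairer, M. D. Ryser and H. Weber, Electron. J. Probab. **17**, no. 39 (2012); D. Blömker and J. Rimmele, arXiv:2309.12441.

[14] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[15] R. Bauerschmidt, T. Bodineau and B. Dagallier, arXiv:2307.07619.

[16] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.

[17] R. Bauerschmidt, Probab. Theory Relat. Fields **157**, 817 (2013).

[18] N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg, Ann. Inst. H. Poincaré Probab. Statist. **45**, 302 (2009).

[19] F. Legoll and T. Lelièvre, Nonlinearity **23**, 2131 (2010); M. H. Duong, A. Lamacz, M. A. Peletier, A. Schlichting and U. Sharma, arXiv:1712.09920.

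[20] L. Ambrosio, N. Gigli and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. (Birkhäuser, 2008).

[21] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).
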